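\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\newlist{tfae}{enumerate}{1}
\setlist[tfae]{label=(\roman*), ref=(\roman*)}
\newlist{sqaxioms}{enumerate}{1}
\setlist[sqaxioms]{label=(SR\arabic*), ref=(SR\arabic*), leftmargin=4em}
\newlist{modaxioms}{enumerate}{1}
\setlist[modaxioms]{label=(M\arabic*), ref=(M\arabic*), leftmargin=4em}
\setlist[enumerate,1]{label=(\arabic*), ref=(\arabic*)}

\newcommand{\defn}{\textbf}
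\newcommand{\noproof}{\hfill\qed}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\Re}{\R_{e}}
\newcommand{\Ree}{\R_{ee}}
\newcommand{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\Ker}{Ker}

\title[Two-step nilpotent varieties: a short proof]{Two-step nilpotent varieties and square rings:\\ a short equational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Geenis, Hartl and Van der Linden have shown that the semi-abelian varieties with trivial ternary cosmash products are, up to equivalence, the categories of modules over square rings. We give a short proof of their theorem. It rests on the fact that an identity holds in such a variety as soon as it holds whenever all but at most two of its variables are zero. The proof needs no functor calculus, no commutator theory and no construction of coproducts of modules. It produces the same square ring and the same equivalence as the original one.
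\end{abstract}

\maketitle

\section*{Introduction}

In an abelian variety the unary terms form a ring, and every term is a sum of unary terms in its separate variables. This is why such a variety is a category of modules~\cite{Freyd}. One step higher lie the \emph{two-step nilpotent} varieties, which are semi-abelian and have trivial ternary cosmash products; groups of class at most two are the basic example. Here binary terms such as the commutator are needed as well, and the appropriate scalars are the \emph{square rings} of Baues, Hartl and Pirashvili~\cite{BHP}. The purpose of this paper is to give an elementary proof of the following result of Geenis, Hartl and Van der Linden~\cite{GHVdL}. All varieties are finitary and have a single sort.

\begin{maintheorem}
  The two-step nilpotent varieties are precisely those varieties which are equivalent, as categories, to the category \(\Mod_{\R}\) of right modules over some square ring \(\R\).
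\end{maintheorem}

The only earlier complete proof known to us is the one in~\cite{GHVdL}, whose authors trace the underlying ideas to an unpublished report of Pirashvili and to Defourneau's thesis~\cite{Defourneau}. For one implication, that proof constructs coproducts of \(\R\)-modules from a tensor product and a cocycle, and computes cosmash products from them. For the other, it uses polynomial functors and the right exactness theorems of~\cite{DHVdL} to build a square ring out of hom-groups. Normal forms for the free objects on the two sides are then derived from these results and compared.

We work with terms, and use two devices. The first is a \emph{two-variable test} for identities (Lemma~\ref{lem:test}). It gives a group structure, the two module axioms that do not hold by definition, and a unique normal form for terms. The axioms of a square ring then follow from those of a module, in a line or two each. The second device is \emph{collection} in a module (Proposition~\ref{prop:collection}), which says that normal forms exist and makes no claim of uniqueness. This already forces ternary cosmash products to vanish. It also suffices for the equivalence: when \(\R\) comes from a variety \(\V\), the free algebras of \(\V\) show that distinct normal forms are distinct elements. So no module has to be built by hand. Beyond the basic language of varieties, the only result we quote is the characterisation of semi-abelian varieties by Bourn and Janelidze~\cite{BoJa}.

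The individual devices have precedents; our contribution is to show that they suffice for the whole theorem. Forms of the test occur in~\cite{GHVdL} itself, in the proof of coassociativity (Lemma~4.3 there) and after the main theorem (Lemma~6.4 there), and the same paper explains how to read a square ring as a system of unary and binary operations. Collection is classical for nilpotent groups. The closest work in universal algebra concerns supernilpotence and absorbing polynomials, as studied by Aichinger and Mudrinski~\cite{AM}. Mudrinski~\cite{Mudrinski} proved that a Mal'tsev algebra with trivial ternary commutator is polynomially equivalent to a group expanded by unary and biadditive binary operations. Our Lemma~\ref{lem:normal-form} is a version in degree two, for terms, of the interpolation used by Wires~\cite[Theorem~3.10]{Wires} to extend that result to all degrees. Associativity is obtained from absorption in~\cite{SS} in the case of loops, and our formula for inverses is a variant of the successive corrections in~\cite[Lemma~7.3]{Freese-McKenzie}. None of these results is assumed below.

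\subsection*{Structure of the paper}
The test is proved in Section~\ref{sec:identities}. Section~\ref{sec:square-rings} contains the definitions of square rings and modules, and the collection argument, from which Section~\ref{sec:modules-nilpotent} deduces that \(\Mod_{\R}\) is two-step nilpotent. In Section~\ref{sec:square-ring-of-V} the unary and the absorbing binary terms of a two-step nilpotent variety are made into a square ring. Section~\ref{sec:equivalence} completes the proof.

\section{Identities and nilpotency}\label{sec:identities}

\subsection{Conventions}
For a variety \(\V\), let \(F_{n}\) be the free algebra on the variables \(a_{1}\), \dots, \(a_{n}\); when there are few variables we call them \(a\), \(b\), \(c\). An \defn{\(n\)-ary term} is an element of \(F_{n}\). Thus two terms are equal exactly when the corresponding identity holds in \(\V\). The variety is \defn{pointed} when it has a constant \(0\) such that \(u(0,\dots,0)=0\) for every term \(u\). Coproducts are written \(X\sqcup Y\), and the sign \(+\) is kept for group operations, which need not be commutative.

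Semi-abelian categories~\cite{JMT} are pointed by definition. For varieties, the following description is all we need to know about them.

\begin{theorem}[Bourn--Janelidze~\cite{BoJa}]\label{thm:BJ}
  A pointed variety is semi-abelian if and only if, for some \(k\), it has binary terms \(\alpha_{1}\), \dots, \(\alpha_{k}\) and a \((k+1)\)-ary term \(\theta\) such that \(\alpha_{i}(a,a)=0\) for all \(i\) and \(\theta(\alpha_{1}(a,b),\dots,\alpha_{k}(a,b),b)=a\).\noproof
\end{theorem}

Putting \(a=b\) shows that \(\theta(0,\dots,0,b)=b\).

\begin{definition}\label{def:nilpotent}
  Let \(X_{1}\), \(X_{2}\), \(X_{3}\) be algebras in a pointed variety. Write \(\varepsilon_{j}\) for the endomorphism of \(X_{1}\sqcup X_{2}\sqcup X_{3}\) which kills \(X_{j}\) and fixes the other two summands. The \defn{ternary cosmash product} is
  \[
    X_{1}\diamond X_{2}\diamond X_{3}=\Ker(\varepsilon_{1})\cap\Ker(\varepsilon_{2})\cap\Ker(\varepsilon_{3})\text{.}
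  \]
  A variety is \defn{two-step nilpotent} if it is semi-abelian and this intersection is \(0\) for all \(X_{1}\), \(X_{2}\), \(X_{3}\).
\end{definition}

This agrees with~\cite[Definitions~1.3 and~1.16]{GHVdL}, because \(\varepsilon_{j}\) is the retraction onto the coproduct of two summands followed by a split monomorphism. The property is invariant under equivalence of categories.

A \defn{restriction} of an identity is an identity obtained from it by keeping at most two of its variables and replacing the others by \(0\).

\begin{lemma}[Two-variable test]\label{lem:test}
  In a two-step nilpotent variety, an identity holds as soon as all of its restrictions hold.
\end{lemma}

\begin{proof}
  Let the identity be \(u=v\), with \(u\), \(v\in F_{n}\). We use induction on \(n\), there being nothing to prove for \(n\leq 2\). For \(n\geq 3\), view \(F_{n}\) as the coproduct of the free algebras on \(\{a_{1}\}\), \(\{a_{2}\}\) and \(\{a_{3},\dots,a_{n}\}\). Each identity \(\varepsilon_{j}(u)=\varepsilon_{j}(v)\) has fewer than \(n\) variables, and its restrictions are restrictions of \(u=v\), so it holds. Hence \(\varepsilon_{j}(\alpha_{i}(u,v))=\alpha_{i}(\varepsilon_{j}(u),\varepsilon_{j}(v))=0\) for all \(i\) and \(j\). By nilpotency \(\alpha_{i}(u,v)=0\), and therefore \(u=\theta(0,\dots,0,v)=v\).
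\end{proof}

In particular, to prove an identity in \(a\), \(b\), \(c\) it is enough to check the three cases \(a=0\), \(b=0\) and \(c=0\).

\section{Square rings, modules and collection}\label{sec:square-rings}

The two definitions below come from~\cite[Section~7]{BHP}. We follow the conventions and the numbering of the axioms in~\cite{GHVdL}, but write products and actions by juxtaposition. A \defn{left nearring} is an additively written group with a monoid multiplication satisfying \(r(s+t)=rs+rt\). In it we put \(2=1+1\).

\begin{definition}\label{def:square-ring}
  A \defn{square ring} \(\R\) is given by a left nearring \(\Re\) and an abelian group \(\Ree\), together with
  \begin{itemize}
    \item a left action of the multiplicative monoid \(\Re\times\Re\) and a right action of the multiplicative monoid \(\Re\) on \(\Ree\), which commute and are such that \((r,s)xt\) is additive in each of \(r\), \(s\), \(t\in\Re\) and \(x\in\Ree\);
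    \item a map \(H\colon\Re\to\Ree\), an additive map \(P\colon\Ree\to\Re\) and an additive involution \(T\) of \(\Ree\).
  \end{itemize}
  The axioms, for \(r\), \(s\), \(t\in\Re\) and \(x\), \(y\in\Ree\), are:
  \begin{sqaxioms}
    \item\label{SR1} \(P((r,r)xs)=rP(x)s\);
    \item\label{SR2} \(T(x)=H(P(x))-x\);
    \item\label{SR3} \(P(T(x))=P(x)\);
    \item\label{SR4} \((P(x),r)y=(r,P(x))y=yP(x)=0\);
    \item\label{SR5} \(H(r+s)=H(r)+H(s)+(s,r)H(2)\);
    \item\label{SR6} \(H(rs)=(r,r)H(s)+H(r)s\);
    \item\label{SR7} \((r+s)t=rt+st+P((r,s)H(t))\);
    \item\label{SR8} \(T((r,s)xt)=(s,r)T(x)t\).
  \end{sqaxioms}
\end{definition}

\begin{definition}\label{def:module}
  A right \defn{\(\R\)-module} is an additively written group with a unary operation \(a\mapsto ar\) for each \(r\in\Re\) and a binary operation \((a,b)\mapsto[a,b]x\) for each \(x\in\Ree\), subject to the following identities:
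  \begin{modaxioms}
    \item\label{M1} \(a1=a\), \(a(rs)=(ar)s\) and \(a(r+s)=ar+as\);
    \item\label{M2} \((a+b)r=ar+br+[a,b]H(r)\);
    \item\label{M3} \(aP(x)=[a,a]x\);
    \item\label{M4} \([a,b]T(x)=[b,a]x\);
    \item\label{M5} \([a,b]((r,s)x)=[ar,bs]x\) and \([a,b](xr)=([a,b]x)r\);
    \item\label{M6} \([a,b]x\) is additive in each of \(a\), \(b\) and \(x\);
    \item\label{M7} \([[a,b]y,c]x=0\).
  \end{modaxioms}
  The resulting variety is denoted by \(\Mod_{\R}\). Elements of the form \([a,b]x\) are called \defn{brackets}.
\end{definition}

In~\cite{GHVdL}, axiom~\ref{M7} requires \([z,c]x=0\) for all \(z\) in the subgroup generated by the brackets. By~\ref{M6}, this is the same condition.

\begin{lemma}[{cf.~\cite[Lemma~2.13]{GHVdL}}]\label{lem:brackets}
  The group axioms and \ref{M1}--\ref{M7} imply the following, without any use of the conditions in Definition~\ref{def:square-ring}.
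  \begin{enumerate}
    \item\label{it:additive} If \(z\) is a sum of brackets, then \([z,a]x=[a,z]x=0\) and \((a+z)r=ar+zr\). In particular, \([0,a]x=[a,0]x=0\) and \(0r=0\).
    \item\label{it:central} Brackets are central, and \(b+a=a+b+[a,b]H(2)\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  \ref{it:additive} The two brackets vanish by \ref{M6}, \ref{M7} and~\ref{M4}; now apply~\ref{M2}. For the last assertion, take the empty sum \(z=0\).

  \ref{it:central} By~\ref{M1}, the case \(r=2\) of~\ref{M2} is
  \[
    a+b+a+b=a+a+b+b+[a,b]H(2)\text{.}
  \]
  If \(a\) is a bracket, the last summand vanishes and cancellation gives \(b+a=a+b\). So brackets are central, and for arbitrary \(a\) the same cancellation gives the formula.
\end{proof}

\begin{proposition}[Collection]\label{prop:collection}
  Let \(g_{1}\), \dots, \(g_{n}\) be elements of an \(\R\)-module. Every element of the submodule they generate has the form
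  \begin{equation}\label{eq:normal-form}
    g_{1}r_{1}+\cdots+g_{n}r_{n}+\sum_{i<j}[g_{i},g_{j}]x_{ij}\qquad(r_{i}\in\Re,\ x_{ij}\in\Ree)\text{.}
  \end{equation}
\end{proposition}

\begin{proof}
  By~\ref{M6} and Lemma~\ref{lem:brackets}\ref{it:central}, the sums \(\sum_{i<j}[g_{i},g_{j}]x_{ij}\) form a central subgroup \(C\). Write \(\equiv\) for congruence modulo \(C\). By Lemma~\ref{lem:brackets}\ref{it:additive} and~\ref{M5} we have \(Ct\subseteq C\) for all \(t\in\Re\), and all module operations respect \(\equiv\). By~\ref{M4} and~\ref{M5}, \([g_{i}r,g_{j}s]x\equiv 0\) whenever \(i\neq j\). Hence, if \(u\equiv\sum_{i}g_{i}r_{i}\) and \(v\equiv\sum_{i}g_{i}s_{i}\), then
  \begin{align*}
    u+v    & \equiv\textstyle\sum_{i}g_{i}(r_{i}+s_{i})     &  & \text{by Lemma~\ref{lem:brackets}\ref{it:central} and~\ref{M1},} \\
    ut     & \equiv\textstyle\sum_{i}g_{i}(r_{i}t)          &  & \text{by \ref{M2}, \ref{M6} and~\ref{M1},}                       \\
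    [u,v]x & \equiv\textstyle\sum_{i}g_{i}P((r_{i},s_{i})x) &  & \text{by \ref{M6}, \ref{M5} and~\ref{M3}.}
  \end{align*}
  Moreover, \ref{M1} gives \(a0=0\), \(a1=a\) and \(a(-1)=-a\). So the elements~\eqref{eq:normal-form} form a submodule which contains every \(g_{i}\).
\end{proof}

\section{Varieties of modules are two-step nilpotent}\label{sec:modules-nilpotent}

Collection gives the first half of the Main Theorem.

\begin{theorem}\label{thm:mod-nilpotent}
  If \(\R\) is a square ring, then the variety \(\Mod_{\R}\) is two-step nilpotent.
\end{theorem}

\begin{proof}
  It is pointed by Lemma~\ref{lem:brackets}\ref{it:additive}, and semi-abelian by Theorem~\ref{thm:BJ} with \(k=1\), \(\alpha_{1}(a,b)=a-b\) and \(\theta(c,b)=c+b\).

  Let \(w\in X_{1}\diamond X_{2}\diamond X_{3}\). Then \(w\) lies in the submodule of \(X_{1}\sqcup X_{2}\sqcup X_{3}\) generated by finitely many elements of the summands. List those of \(X_{1}\) first, then those of \(X_{2}\), then those of \(X_{3}\). Since brackets are central, Proposition~\ref{prop:collection} gives
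  \[
    w=w_{1}+w_{2}+w_{3}+w_{12}+w_{13}+w_{23}\text{,}
  \]
  where \(w_{i}\in X_{i}\) and \(w_{ij}\) is a sum of brackets \([g,h]x\) with \(g\in X_{i}\) and \(h\in X_{j}\). The endomorphism \(\varepsilon_{j}\) kills the three terms whose index contains \(j\) and fixes the other three. Thus \(w_{1}=\varepsilon_{2}\varepsilon_{3}(w)=0\), and likewise \(w_{2}=w_{3}=0\). Then \(w_{12}=\varepsilon_{3}(w)=0\), and likewise \(w_{13}=w_{23}=0\). So \(w=0\).
\end{proof}

\section{The square ring of terms}\label{sec:square-ring-of-V}

In this section \(\V\) is a two-step nilpotent variety. A binary term \(x\) is called \defn{absorbing} if \(x(a,0)=0=x(0,b)\).

\begin{lemma}\label{lem:group}
  There is a binary term \(+\) with \(a+0=a=0+a\). Any such term makes every algebra of \(\V\) a group, whose inversion is given by a term.
\end{lemma}

\begin{proof}
  The term \(p(a,b,c)=\theta(\alpha_{1}(a,b),\dots,\alpha_{k}(a,b),c)\) satisfies \(p(a,b,b)=a\) and \(p(a,a,c)=c\), so we may take \(a+b=p(a,0,b)\). Now let \(+\) be any binary term with unit \(0\). The identity \((a+b)+c=a+(b+c)\) holds when one of the variables is \(0\), hence always, by Lemma~\ref{lem:test}.

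  To find inverses, put \(d(a,b)=p(a,b,0)\), so that \(d(a,0)=a\) and \(d(a,a)=0\). Define
  \[
    b'=d(0,b)\qquad\text{and}\qquad f(a,b)=d(a+b',d(a,b))\text{.}
  \]
  Then \(f(a,0)=d(a,a)=0\), \(f(0,b)=d(b',b')=0\) and \(f(a,a)=a+a'\). As \(f\) is absorbing, the identity
  \[
    f(a,c)+f(b',c)=f(d(a,b),c)
  \]
  holds when one of the variables is \(0\), hence always. For \(a=b=c\) it says that \(a+a'+f(a',a)=0\). Thus \(a'+f(a',a)\) is a right inverse of \(a\), and a monoid in which every element has a right inverse is a group.
\end{proof}

Fix any term \(+\) as in Lemma~\ref{lem:group}. We obtain the square ring by reading the first five module axioms as definitions.

\begin{definition}\label{def:R-of-V}
  Let \(\Re\) be the group \(F_{1}\) of unary terms, and let \(\Ree\) be the subgroup of \(F_{2}\) consisting of the absorbing terms. For \(r\in\Re\) and \(x\in\Ree\), write
  \[
    ar=r(a)\qquad\text{and}\qquad[a,b]x=x(a,b)\text{.}
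  \]
  Define the unary terms \(1\), \(rs\), \(P(x)\) and the binary terms \((r,s)x\), \(xr\), \(T(x)\), \(H(r)\) by
  \begin{gather*}
    a1=a\text{,}\qquad a(rs)=(ar)s\text{,}\qquad aP(x)=[a,a]x\text{,}\\
    [a,b]((r,s)x)=[ar,bs]x\text{,}\qquad[a,b](xr)=([a,b]x)r\text{,}\\
    [a,b]T(x)=[b,a]x\text{,}\qquad[a,b]H(r)=-(br)-(ar)+(a+b)r\text{.}
  \end{gather*}
  The four binary terms are absorbing, because \(x\) is absorbing and unary terms fix \(0\). We denote these data by \(\R(\V)\).
\end{definition}

\begin{lemma}\label{lem:module-axioms}
  With this notation, every algebra of \(\V\) satisfies \ref{M1}--\ref{M7}.
\end{lemma}

\begin{proof}
  Sums of terms are evaluated pointwise, so \ref{M1}--\ref{M5} and additivity in \(x\) hold by definition. The identities
  \[
    [a+b,c]x=[a,c]x+[b,c]x\qquad\text{and}\qquad[[a,b]y,c]x=0
  \]
  hold when one of \(a\), \(b\), \(c\) is \(0\), hence always, by Lemma~\ref{lem:test}. Additivity in the second argument follows by~\ref{M4}.
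\end{proof}

\begin{theorem}\label{thm:square-ring-of-V}
  The data \(\R(\V)\) form a square ring.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:module-axioms}, we may use Lemma~\ref{lem:brackets} in any algebra of \(\V\). In particular brackets are central, so \(\Ree\) is abelian. The monoid laws, the action laws and the commutation of the two actions are instances of the unit and associativity laws for substitution. Left distributivity is the identity \((ar)(s+t)=(ar)s+(ar)t\). By their definitions, \(P\) is additive and \(T\) is an additive involution. Finally, \(([ar,bs]x)t\) is additive in each of \(r\), \(s\), \(x\), \(t\) by \ref{M1}, \ref{M6} and Lemma~\ref{lem:brackets}\ref{it:additive}.

  Five of the axioms are checked by evaluating them at the variables.
  \begin{itemize}
    \item \ref{SR1}: both sides send \(a\) to \(([ar,ar]x)s\).
    \item \ref{SR3}: both sides send \(a\) to \([a,a]x\).
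    \item \ref{SR4}: the three terms send \((a,b)\) to \([[a,a]x,br]y\), \([ar,[b,b]x]y\) and \([[a,b]y,[a,b]y]x\), which vanish by Lemma~\ref{lem:brackets}\ref{it:additive}.
    \item \ref{SR7}: this says \((ar+as)t=(ar)t+(as)t+[ar,as]H(t)\), a case of~\ref{M2}.
    \item \ref{SR8}: both sides send \((a,b)\) to \(([br,as]x)t\).
  \end{itemize}
  For the other three, note that \(H(q)\) is determined by \((a+b)q=aq+bq+[a,b]H(q)\). We expand the left-hand side for \(q=P(x)\), \(q=r+s\) and \(q=rs\), using the module axioms and Lemma~\ref{lem:brackets}:
  \begin{align*}
    (a+b)P(x)  & =[a+b,a+b]x=aP(x)+bP(x)+[a,b](x+T(x))\text{,}           \\[1ex]
    (a+b)(r+s) & =ar+br+as+bs+[a,b](H(r)+H(s))                           \\
               & =a(r+s)+b(r+s)+[a,b](H(r)+H(s))+[as,br]H(2)\text{,}     \\[1ex]
    (a+b)(rs)  & =(ar+br+[a,b]H(r))s                                     \\
               & =a(rs)+b(rs)+[ar,br]H(s)+([a,b]H(r))s\text{.}
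  \end{align*}
  In view of~\ref{M5}, these are \ref{SR2}, \ref{SR5} and~\ref{SR6}.
\end{proof}

\section{The equivalence}\label{sec:equivalence}

Let \(\V\) still be two-step nilpotent, and put \(\R=\R(\V)\). By Lemma~\ref{lem:module-axioms}, every algebra \(X\) of \(\V\) carries an \(\R\)-module structure \(\Phi X\). Its operations are terms of \(\V\), so homomorphisms preserve them, and we have a functor \(\Phi\colon\V\to\Mod_{\R}\).

\begin{lemma}\label{lem:normal-form}
  For every \(u\in F_{n}\) there are unique \(r_{i}\in\Re\) and \(x_{ij}\in\Ree\) such that
  \[
    u=a_{1}r_{1}+\cdots+a_{n}r_{n}+\sum_{i<j}[a_{i},a_{j}]x_{ij}\text{.}
  \]
\end{lemma}

\begin{proof}
  Let \(u_{i}\) be obtained from \(u\) by replacing all variables except \(a_{i}\) by \(0\), and \(u_{ij}\) by replacing all except \(a_{i}\) and \(a_{j}\) by \(0\). By Lemma~\ref{lem:test}, the required identity is equivalent to the system
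  \[
    u_{i}=a_{i}r_{i}\quad(1\leq i\leq n)\text{,}\qquad u_{ij}=a_{i}r_{i}+a_{j}r_{j}+[a_{i},a_{j}]x_{ij}\quad(i<j)\text{.}
  \]
  The first equations define the \(r_{i}\). The others then say that \([a_{i},a_{j}]x_{ij}=-u_{j}-u_{i}+u_{ij}\). The right-hand side vanishes for \(a_{i}=0\) and for \(a_{j}=0\), so it defines a unique \(x_{ij}\in\Ree\).
\end{proof}

We can now prove the Main Theorem, in its precise form.

\begin{theorem}\label{thm:main}
  The following conditions on a variety \(\V\) are equivalent:
  \begin{tfae}
    \item\label{it:nil} \(\V\) is two-step nilpotent;
    \item\label{it:mod} \(\V\simeq\Mod_{\R}\) for some square ring \(\R\).
  \end{tfae}
  When they hold, \(\Phi\colon\V\to\Mod_{\R(\V)}\) is an isomorphism of categories which preserves underlying sets, for every choice of the term \(+\).
\end{theorem}

\begin{proof}
  Theorem~\ref{thm:mod-nilpotent} shows that \ref{it:mod} implies~\ref{it:nil}. Assume~\ref{it:nil} and put \(\R=\R(\V)\). For \(n\geq 0\), let \(L_{n}\) be the free \(\R\)-module on \(a_{1}\), \dots, \(a_{n}\), and let \(\pi_{n}\colon L_{n}\to\Phi F_{n}\) be the module morphism which fixes these variables. Consider the maps
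  \[
    \Re^{n}\times\Ree^{n(n-1)/2}\longrightarrow L_{n}\xrightarrow{\;\pi_{n}\;}F_{n}\text{,}
  \]
  the first of which is given by~\eqref{eq:normal-form} with \(g_{i}=a_{i}\). The first map is surjective by Proposition~\ref{prop:collection}, and the composite is bijective by Lemma~\ref{lem:normal-form}. Hence \(\pi_{n}\) is bijective.

  The map \(\pi_{n}\) translates a module term into a term of \(\V\), by replacing each module operation with the term that defines it. So the maps \(\pi_{n}\) preserve variables and substitution, and a module term \(u\) acts on \(\Phi X\) as \(\pi_{n}(u)\) acts on \(X\). In any variety, an algebra amounts to a set on which all terms act compatibly with variables and substitution, and a homomorphism is a map which commutes with these actions. Therefore \(\Phi\) has an inverse \(\Psi\), which lets a term \(v\in F_{n}\) act on a module as \(\pi_{n}^{-1}(v)\) does.
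\end{proof}

\begin{remark}\label{rem:comparison}
  These are the square ring and the functors of~\cite{GHVdL}. Put \(E=F_{1}\) and identify \(\V(E,X)\) with \(X\) by evaluation at the generator. The comultiplications \(E\to E\sqcup E\) used there become the binary terms with unit \(0\). The binary cosmash product \(E\diamond E\), which is the kernel of \(E\sqcup E\to E\times E\), consists of the absorbing terms. Hence \(\V(E,E)=\Re\) and \(\V(E,E\diamond E)=\Ree\). Composition becomes substitution, so the operations of~\cite[Theorem~4.23]{GHVdL} become those of Definition~\ref{def:R-of-V}; the term \((a+b)r-(br)-(ar)\) used there for \(H(r)\) equals ours because brackets are central. Our \(\Phi\) is then the functor \(\V(E,-)\), and our \(\Psi\) is the functor of the same name there. Thus Theorem~\ref{thm:main} contains both the explicit equivalence~\cite[Theorem~5.13]{GHVdL} and the term equivalence~\cite[Corollary~6.2]{GHVdL}.
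\end{remark}

\end{document}
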